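\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\rhoMP}{\rho_{\mathrm{MP}}}
\newcommand{\rhoOT}{\rho_{\mathrm{OT}}}
\newcommand{\LPrel}{\textup{(LP)}}
\newcommand{\optlp}{\mathrm{opt}_{\mathrm{LP}}}
\DeclareMathOperator{\odd}{odd}

\begin{document}
\title{Approximating Multi-Path TSP without Dual Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Multi-Path TSP asks for paths between $k$ given pairs of points of a metric space that
jointly cover the space and have least total length. Alimi and Ruderer [arXiv 2026]
showed how to compute, deterministically, a solution within
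$\frac{5e-2}{3e-2}<1.8833$ times the value of an LP relaxation. Their proof rests on a
two-speed primal--dual growth process, a reweighting theorem for its dual solution, and
a finely tuned speed parameter. We prove the same theorem without any of the three.

Our algorithm picks a path for each pair, attaches the other vertices by a minimum
spanning forest, and corrects parities. It does so twice: first for the given costs, and
then with a surcharge that is read off from the bottleneck distances to the terminals.
The analysis shows that the surcharge which the second run has to pay is, up to a
constant factor, saved by the first. An average of the two bounds gives the ratio, and
the only numerical fact it uses is $2<e<3$. The ratio $1+\frac{e}{2(e-1)}$ of Alimi and
Ruderer for Ordered TSP follows along the way.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \emph{Multi-Path TSP} consists of a finite metric $(V,c)$, with zero
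distances allowed, and of any number $k$ of vertex pairs $(s_1,t_1),\dots,(s_k,t_k)$. A
solution has one $s_i$--$t_i$ path for each $i$, and every vertex must lie on one of these
paths. The objective is their total cost. An instance of \emph{Ordered TSP} instead
specifies distinct vertices $d_1,\dots,d_k$, and a solution is a Hamiltonian cycle on which
they appear in this cyclic order. In either problem, the specified vertices are the
\emph{terminals}.

B\"ohm, Friggstad, M\"omke and Spoerhase~\cite{BFMS} approximated Multi-Path TSP within
$1+2e^{-1/2}\approx2.213$ by sampling trees from an LP solution. For Ordered TSP, tree
sampling gives $\frac32+\frac1e$, as shown in~\cite{BFMS} and by Armbruster, Mnich and
N\"agele~\cite{AMN}. Better ratios for graphic metrics were found in~\cite{ADMPV,DLPV}.
The difficulty in getting below $2$ is already present in the multiple-depot case
$s_i=t_i$, where the natural extension of the Christofides--Serdyukov
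algorithm~\cite{Christofides,Serdyukov} has ratio exactly $2-\frac1k$ for
$k\ge2$~\cite{XXR}. Zhao, Liu and Xiao~\cite{ZLX} reached $1+1/\sqrt2$ in that case, using
a primal--dual process in which the component of the depots grows more slowly than the
others. Alimi and Ruderer~\cite{AR} combined this process with tree sampling and obtained
the first ratio below $2$ for Multi-Path TSP in general metrics.

\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{AR}. As there, $\OPT$ is the optimum
of the instance, and $\optlp$ is the optimum of the relaxation \LPrel{}, which we recall in
Section~\ref{sec:prelim}.

\begin{theorem}[Alimi and Ruderer~\cite{AR}]\label{thm:mp}
Let $\rhoMP=\frac{5e-2}{3e-2}=1.88329\ldots$ Given an instance of Multi-Path TSP, one can
find a solution of cost at most $\rhoMP\cdot\optlp$ in deterministic polynomial time.
\end{theorem}

\begin{corollary}[\cite{AR}]\label{cor:mp}
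With $\Delta=\sum_ic(s_i,t_i)$, every instance of Multi-Path TSP satisfies
$\OPT\le\min\{\rhoMP\cdot\optlp,\ 2\,\optlp-(1-\frac2e)\Delta\}$.
\end{corollary}

The proof in~\cite{AR} runs the growth process of~\cite{ZLX} with a parameter $\lambda$.
It tracks the dual loads of the edges, bounds the encoding length of the event times, and
shows that the resulting forest is minimum for weights that the process itself defines.
Two further estimates, the reweighting theorem and a bound on a ``sum of peaks'', are then
drawn from the dual solution. The final calculation goes through for $\lambda$ in a short
interval around $\frac2{15}$. Our proof has none of these steps. Apart from textbook
algorithms, it relies on two published results, both also used in~\cite{AR}: the join
theorem of Edmonds and Johnson~\cite{EJ} and the tree decomposition of~\cite{AMN}.

The second theorem of~\cite{AR} takes only a few more lines, so we include it. Here our
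argument is essentially theirs.

\begin{theorem}[\cite{AR}]\label{thm:ot}
Let $\rhoOT=1+\frac e{2(e-1)}=1.79098\ldots$ Given an instance of Ordered TSP, one can find
a tour of cost at most $\rhoOT\cdot\optlp$ in deterministic polynomial time. In particular,
$\OPT\le\rhoOT\cdot\optlp$.
\end{theorem}

\subsection{Overview of the techniques}

An optimal LP solution, with total edge vector $X$, yields a random tree for every pair.
The $s_i$--$t_i$ path of the $i$th tree is its \emph{trunk}, and the other edges are its
\emph{branches}. This splits $X$ into a trunk part $q$ and a branch part $b$. A solution is
assembled from the trunks, a forest $K$ that attaches all other vertices to them, and a
join that makes the degrees of $K$ even.

\paragraph{A saving in the forest.} Let $h(v)$ be the least $\tau\ge0$ such that $v$ can
reach a terminal along edges of cost at most $\tau$. Give the edge $uv$ the
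\emph{surcharge} $\theta_{uv}=\max\{0,\,c_{uv}-\min\{h(u),h(v)\}\}$, and put $Z=b+q/e$. We
show that the trunks miss a terminal-free set $U$ with probability at most
$\frac12Z(\delta(U))$. Summing over the components that arise in Kruskal's algorithm bounds
the expected weight of a lightest $K$ by $w(Z)$, for any weights $w\ge0$. In this sum, an
edge is charged from both ends only as long as neither end has reached a terminal. For
$w=c$, the charges that drop out total at least $\frac12\theta(Z)$. Using $K$ as its own
join therefore comes with a saving of $\theta(Z)$.

\paragraph{A loss in the join.} The vector $q+\frac12b$ may have value below one on cuts
that the join must cross. Adding fractions of the edges of $K$ repairs this, at a cost of
at most $\theta(K)+\frac12\theta(X)$. If $K$ is chosen to be lightest for $c+\theta$, the
loss in the overall bound is at most $(1+\frac e2)\theta(Z)$. When we average the two bounds so
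that $c(q)$ and $c(b)$ get equal coefficients, the saving outweighs the loss.

\paragraph{Known and new ingredients.} Tree sampling comes from~\cite{AMN,BFMS}, and the
use of paths alone from~\cite{ADMPV}. Seb\H{o}~\cite{Sebo} split an LP solution into a path
part and a remainder for Path TSP. The formula for the surcharge, and its role in bounding
a join, are due to~\cite{ZLX}; our $h$ is their labeling for $\lambda=0$. From~\cite{AR} we
take the construction from trunks, the threshold argument with its convexity estimate, the
repair of cuts by a maximal packing, the derandomization, and the averaging of two bounds.
Both~\cite{ZLX} and~\cite{AR} pay for the surcharge with dual slack, and our saving can be
viewed as such slack for Kruskal's algorithm.

Two things are new. First, the labels are separated from the weights. In~\cite{AR,ZLX},
the labels are bottleneck distances for the weights $c+\lambda\theta$, which in turn depend
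on the labels, and the growth process resolves this circularity. At $\lambda=0$ nothing is
reweighted, and their analyses give only the ratio $2$. We take the labels of $c$ and still
add the full surcharge. Second, we obtain the saving $\frac12\theta(Z)$ in
Theorem~\ref{thm:connection}, which makes this choice affordable. It rests on the fact that
the branches form a circulation in expectation (Lemma~\ref{lem:balance}).

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be the complete graph on $V$, with rational metric costs $c\ge0$. For
$w,x\in\R^E$ and a multiset $F$ of edges, put $w(x)=\sum_{a\in E}w_ax_a$ and
$w(F)=\sum_{a\in F}w_a$. The edges with exactly one end in $U\subseteq V$ form $\delta(U)$,
and those with both ends in $U$ form $E[U]$. A subgraph \emph{meets} $U$ if it has a vertex
in $U$, and \emph{misses} $U$ otherwise. We write $\alpha^+=\max\{\alpha,0\}$, and $e$ is
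always Euler's number.

\paragraph{Pairs and terminals.} As in~\cite{AR}, we make the $2k$ endpoints of a
Multi-Path instance distinct by creating copies at distance zero. For Ordered TSP we may
take $k\ge2$, since a second ordered vertex restricts nothing, and we use the pairs
$(s_i,t_i)=(d_i,d_{i+1})$, where $d_{k+1}=d_1$. In both cases, $T$ is the set of terminals
and $N=V\setminus T$.

\paragraph{Forests and joins.} Let $\emptyset\ne A\subseteq V$. A spanning forest is
\emph{$A$-rooted} if it becomes a spanning tree when $A$ is contracted. The least weight of
such a forest under $w\in\R^E_{\ge0}$ is $f_w(A)$. For an edge set $K$, let $\odd(K)$ be
its set of odd-degree vertices. An \emph{$\odd(K)$-join} is an edge set $J$ with
$\odd(J)=\odd(K)$, and $m(K)$ denotes the least cost $c(J)$ of one. Clearly
$m(K)\le c(K)$. Optimal forests and joins are computable in polynomial time. Edmonds and
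Johnson~\cite{EJ} proved that, for $z\in\R^E_{\ge0}$,
\begin{equation}\label{eq:EJ}
 m(K)\le c(z)\quad\text{if $z(\delta(B))\ge1$ for all $B\subseteq V$ with
 $|K\cap\delta(B)|$ odd.}
\end{equation}
(These are exactly the sets $B$ for which $|B\cap\odd(K)|$ is odd.)

\paragraph{The relaxation.} The program \LPrel{} of~\cite{AR,AMN} has variables
$x^i\in\R^E_{\ge0}$ and $y^i\in\R^V_{\ge0}$ for $i=1,\dots,k$. It minimizes $\sum_ic(x^i)$.
Each $(x^i,y^i)$ must satisfy the \emph{stroll constraints}
\[
 \begin{aligned}
 y^i_{s_i}=y^i_{t_i}&=\tfrac12,\\
 x^i(\delta(\{v\}))&=2y^i_v &&(v\in V),\\
 x^i(\delta(U))&\ge1 &&(s_i\in U\subseteq V\setminus\{t_i\}),\\
 x^i(\delta(U))&\ge2y^i_v &&(v\in U\subseteq V\setminus\{s_i,t_i\}).
 \end{aligned}
\]
In addition, $y^i_v=0$ for $v\in T\setminus\{s_i,t_i\}$, and $\sum_iy^i_v=1$ for $v\in N$.
A solution without repeated visits gives a feasible point, so $\optlp\le\OPT$. The cut
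constraints can be separated by minimum-cut computations, so we can find an optimal point
in polynomial time. We fix one and apply the following result, which builds
on~\cite{BFJ,BN}, to every pair.

\begin{lemma}[{\cite[Lemma~5]{AMN}}]\label{lem:decomp}
Given $(x^i,y^i)$ satisfying the stroll constraints, one can list in polynomial time the
values and probabilities of a random tree $\Tr_i$ in $G$ that always contains $s_i$ and
$t_i$, such that $\Prob[a\in\Tr_i]=x^i_a$ for all $a\in E$ and $\Prob[v\in\Tr_i]=y^i_v$ for
all $v\in V\setminus\{s_i,t_i\}$.
\end{lemma}

\paragraph{Trunks and branches.} We take $\Tr_1,\dots,\Tr_k$ to be independent. Let $Q_i$
be the trunk of $\Tr_i$, that is, its $s_i$--$t_i$ path. Let $Q$ be the union of the trunks,
with edges counted with multiplicity, and abbreviate $f_w(V(Q))$ to $f_w(Q)$. Put
$q^i_a=\Prob[a\in Q_i]$ and $b^i=x^i-q^i$, so that $b^i_a$ is the probability that $a$ is a
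branch of $\Tr_i$. With
\[
 q=\sum\nolimits_iq^i,\qquad b=\sum\nolimits_ib^i,\qquad X=b+q,\qquad Z=b+\tfrac1e\,q,
\]
we have $\optlp=c(q)+c(b)$, $\E[c(Q)]=c(q)$, and $X\le eZ$. The usual Euler tour argument
turns trunks into a solution (Appendix~\ref{app:completion}).

\begin{lemma}\label{lem:completion}
For either problem, an outcome of $Q$ and a $V(Q)$-rooted forest $K$ can be turned in
polynomial time into a solution of cost at most $c(Q)+c(K)+m(K)$.
\end{lemma}

\section{Attaching the missed vertices}\label{sec:connection}

For $w\in\R^E_{\ge0}$ and $\tau\ge0$, consider the graph on $V$ whose edges are those of
weight at most $\tau$. Let $\Uc_w(\tau)$ consist of the vertex sets of its components that
contain no terminal. Kruskal's algorithm gives the following well-known formula
(Appendix~\ref{app:forests}).

\begin{lemma}\label{lem:kruskal}
If $T\subseteq A\subseteq V$, then
$f_w(A)=\int_0^\infty|\{U\in\Uc_w(\tau):U\cap A=\emptyset\}|\,d\tau$.
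\end{lemma}

\paragraph{The surcharge.} The next definitions refer to the original costs $c$. Let
$N_\tau\subseteq N$ be the union of the sets in $\Uc_c(\tau)$, and let
\[
 \Theta_\tau=\{a\in E:c_a>\tau\}\setminus E[N_\tau].
\]
An edge that leaves $N_\tau$ costs more than $\tau$, so
$\delta(N_\tau)\subseteq\Theta_\tau$. The \emph{label}
$h(v)=\min\{\tau\ge0:v\notin N_\tau\}$ is the bottleneck distance from $v$ to $T$. It is zero
or an edge cost, and it is computable in polynomial time. An edge $uv$ belongs to
$\Theta_\tau$ exactly if $\min\{h(u),h(v)\}\le\tau<c_{uv}$. Hence the surcharge
$\theta_{uv}=(c_{uv}-\min\{h(u),h(v)\})^+$ satisfies
\begin{equation}\label{eq:theta}
 \theta(x)=\int_0^\infty x(\Theta_\tau)\,d\tau\qquad\text{for all }x\in\R^E.
\end{equation}

\paragraph{Meeting a set.} A trunk that enters a set of non-terminals also leaves it. The
branches do the same on average.

\begin{lemma}[Balance]\label{lem:balance}
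For every $i$ and every $U\subseteq V\setminus\{s_i,t_i\}$,
\begin{align*}
 \Prob[Q_i\text{ meets }U]&\le\tfrac12q^i(\delta(U)),\\
 \Prob[\Tr_i\text{ meets }U\text{ and }Q_i\text{ misses }U]&\le\tfrac12b^i(\delta(U)).
\end{align*}
Consequently, $\Prob[\Tr_i\text{ meets }U]\le\frac12x^i(\delta(U))$.
\end{lemma}

\begin{proof}
If $Q_i$ meets $U$, it has at least two edges in $\delta(U)$. This gives the first
inequality.

For the second, direct $\Tr_i$ away from $s_i$, and let $v\in U$. The in-degree of $v$ is
one if $v\in\Tr_i$ and zero otherwise, so its expectation is $y^i_v$. The expected degree
of $v$ is $x^i(\delta(\{v\}))=2y^i_v$, so the expected out-degree is $y^i_v$ as well. The
trunk always contributes equally to the in-degree and the out-degree of $v$. Thus, in
expectation, as many branches enter $v$ as leave it. Summing over $v\in U$ shows the same
for $U$, and so the expected number of branches that enter $U$ is
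$\frac12b^i(\delta(U))$. Finally, if $\Tr_i$ meets $U$, then one of its arcs enters $U$,
and if $Q_i$ misses $U$, then this arc is a branch.\qed
\end{proof}

\noindent Let $M(U)=\sum_i\Prob[\Tr_i\text{ meets }U]$. A vertex $v\in N$ has
$M(\{v\})=\sum_iy^i_v=1$, so
\begin{equation}\label{eq:M}
 1\le M(U)\le\tfrac12X(\delta(U))\qquad\text{for }\emptyset\ne U\subseteq N.
\end{equation}
The next theorem takes the place of the threshold connection bound~\cite[Theorem~3]{AR}.

\begin{theorem}[Connection bound]\label{thm:connection}
Every $w\in\R^E_{\ge0}$ satisfies $\E[f_w(Q)]\le w(Z)$. For the original costs,
$\E[f_c(Q)]\le c(Z)-\frac12\theta(Z)$.
\end{theorem}

\begin{proof}
Let $\emptyset\ne U\subseteq N$ and $\mu=\sum_i\Prob[Q_i\text{ meets }U]$. By
Lemma~\ref{lem:balance} and~\eqref{eq:M},
\[
 \mu\le\tfrac12q(\delta(U))\qquad\text{and}\qquad 1-\mu\le M(U)-\mu\le\tfrac12b(\delta(U)).
\]
As the trunks are independent,
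\[
 \Prob[Q\text{ misses }U]\;\le\;e^{-\mu}\;\le\;(1-\mu)^++\frac\mu e\;\le\;\tfrac12Z(\delta(U)).
\]
The middle step holds by convexity if $\mu\le1$, and by $e^{-\mu}\le\frac1e$ otherwise. Now
Lemma~\ref{lem:kruskal} gives
\[
 \E[f_w(Q)]\;\le\;\int_0^\infty\frac12\sum_{U\in\Uc_w(\tau)}Z(\delta(U))\,d\tau .
\]
An edge $a$ lies in at most two of these cuts, and in none if $w_a\le\tau$. So the
integrand is at most $Z(\{a:w_a>\tau\})$, whose integral is $w(Z)$. If $w=c$, then an edge
of $\Theta_\tau$ has an end outside $N_\tau$ and lies in at most one of the cuts. The
integrand is then at most $Z(\{a:c_a>\tau\})-\frac12Z(\Theta_\tau)$, and~\eqref{eq:theta}
gives the second claim.\qed
\end{proof}

\paragraph{Candidates.} The method of conditional expectations finds trunks that are as
good as random ones (Appendix~\ref{app:forests}).

\begin{lemma}\label{lem:derand}
Given rational weights $w\ge0$, one can find in deterministic polynomial time an outcome
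$\hat Q$ of $Q$ and a $V(\hat Q)$-rooted forest $K$ with
$c(\hat Q)+w(K)\le c(q)+\E[f_w(Q)]$.
\end{lemma}

\noindent We call the solution that Lemma~\ref{lem:completion} builds from this $\hat Q$
and $K$ the \emph{$w$-candidate}, and we denote its cost by $\ALG(w)$. Both of our
algorithms use the $2c$-candidate.

\begin{lemma}[Doubling]\label{lem:doubling}
$\ALG(2c)\le(1+\frac2e)\,c(q)+2\,c(b)-\theta(Z)$.
\end{lemma}

\begin{proof}
By $m(K)\le c(K)$, Lemma~\ref{lem:derand} and Theorem~\ref{thm:connection},
\[
 \ALG(2c)\le c(\hat Q)+2c(K)\le c(q)+2\,\E[f_c(Q)]\le c(q)+2c(Z)-\theta(Z).
\]
Now substitute $c(Z)=c(b)+\frac1ec(q)$.\qed
\end{proof}

\section{Ordered TSP}\label{sec:ot}

For Ordered TSP, the algorithm outputs the better of the $2c$-candidate and the
$c$-candidate.

\begin{proof}[of Theorem~\ref{thm:ot}]
Let $\emptyset\ne B\subsetneq V$. If $B$ or its complement lies in $N$, then
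$X(\delta(B))\ge2$ by~\eqref{eq:M}. Otherwise $q(\delta(B))\ge2$, because the trunks always
form a closed walk through all terminals. As in Wolsey's analysis~\cite{Wolsey},
\eqref{eq:EJ} now gives $m(K)\le\frac12c(X)$ for every $K$. By Lemma~\ref{lem:derand} and
Theorem~\ref{thm:connection},
\[
 \ALG(c)\;\le\;c(q)+c(Z)+\tfrac12c(X)\;=\;\bigl(\tfrac32+\tfrac1e\bigr)c(q)+\tfrac32\,c(b).
\]
Together with Lemma~\ref{lem:doubling} and $\theta(Z)\ge0$, this yields
\[
 \ALG(2c)+(e-2)\ALG(c)\;\le\;\tfrac{3e-2}2\bigl(c(q)+c(b)\bigr).
\]
The two multipliers on the left are positive and sum to $e-1$. So one candidate costs at
most $\frac{3e-2}{2(e-1)}\optlp=\rhoOT\cdot\optlp$.\qed
\end{proof}

\section{Correcting parities}\label{sec:parity}

For Multi-Path TSP, a cut with terminals on both sides can have arbitrarily small value
under $X$. We repair such cuts with the packing argument of~\cite[Lemmas~8 and~12]{AR},
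which we apply to the expected number $M$ of trees that meet a set.

\begin{lemma}[Parity]\label{lem:parity}
Every $K\subseteq E$ satisfies
$m(K)\le c(q)+\frac12c(b)+\frac12\theta(X)+\theta(K)$.
\end{lemma}

\begin{proof}
Among the vectors $r\in[0,1]^E$ that vanish outside $K$ and satisfy
\begin{equation}\label{eq:packing}
 r(E[A])\le M(A)-1\qquad\text{for all }\emptyset\ne A\subseteq N,
\end{equation}
choose one that maximizes $r(K)$. This is possible because $r=0$ is feasible
by~\eqref{eq:M}. The vector $r$ is used only in the analysis. We apply~\eqref{eq:EJ} to
$z=q+\frac12b+r$.

\emph{Cuts.} Let $B\subseteq V$ be such that $\delta(B)$ contains an edge $a$ of $K$. We
claim that $z(\delta(B))\ge1$. This is clear if $r_a=1$. It also holds if $B$ separates some
$s_i$ from $t_i$, since $Q_i$ then always crosses the cut. So assume that $r_a<1$ and that
$B$ separates no pair. As $r_a$ cannot be increased, \eqref{eq:packing} is tight for some
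set $A$ that contains both ends of $a$. The sets $A_1=A\cap B$ and $A_2=A\setminus B$ are
nonempty, and so
\begin{align*}
 r(\delta(B))&\ge r(E[A])-r(E[A_1])-r(E[A_2])\\
 &\ge1+M(A)-M(A_1)-M(A_2)\\
 &=1-\sum\nolimits_i\Prob[\Tr_i\text{ meets both }A_1\text{ and }A_2],
\end{align*}
the last step by inclusion--exclusion. If $\Tr_i$ meets both $A_1$ and $A_2$, it meets the
side of the cut that contains neither $s_i$ nor $t_i$. By Lemma~\ref{lem:balance}, this has
probability at most $\frac12x^i(\delta(B))$. Hence $r(\delta(B))\ge1-\frac12X(\delta(B))$,
and the claim follows from $z\ge\frac12X+r$.

\emph{Cost.} An edge of cost more than $\tau$ lies in $E[N_\tau]$ or in $\Theta_\tau$.
By~\eqref{eq:packing}, \eqref{eq:M} and $\delta(N_\tau)\subseteq\Theta_\tau$, we have
$r(E[N_\tau])\le M(N_\tau)\le\frac12X(\Theta_\tau)$; this is also true if $N_\tau$ is empty.
Therefore
\[
 r(\{a:c_a>\tau\})\;\le\;\tfrac12X(\Theta_\tau)+|K\cap\Theta_\tau| .
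\]
Integrating over $\tau$ and using~\eqref{eq:theta}, we get
$c(r)\le\frac12\theta(X)+\theta(K)$. The lemma follows from $m(K)\le c(z)$.\qed
\end{proof}

\section{Multi-Path TSP}\label{sec:mp}

For Multi-Path TSP, the algorithm outputs the better of the $2c$-candidate and the
$(c+\theta)$-candidate.

\begin{lemma}[Joining]\label{lem:joining}
$\ALG(c+\theta)\le(2+\frac1e)\,c(q)+\frac32\,c(b)+\frac{e+2}2\,\theta(Z)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:derand} and Theorem~\ref{thm:connection} for $w=c+\theta$, the trunks and
the forest of this candidate satisfy $c(\hat Q)+c(K)+\theta(K)\le c(q)+c(Z)+\theta(Z)$.
With Lemma~\ref{lem:parity}, we obtain
\[
 c(\hat Q)+c(K)+m(K)\;\le\;2c(q)+\tfrac12c(b)+c(Z)+\theta(Z)+\tfrac12\theta(X).
\]
Now use $c(Z)=c(b)+\frac1ec(q)$ and $X\le eZ$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mp}]
Add $e+2$ times Lemma~\ref{lem:doubling} to $2(e-2)$ times Lemma~\ref{lem:joining}. On the
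right-hand side, the coefficients are
\[
 \begin{aligned}
 (e+2)(1+\tfrac2e)+2(e-2)(2+\tfrac1e)&=5e-2 &&\text{for }c(q),\\
 2(e+2)+3(e-2)&=5e-2 &&\text{for }c(b),\\
 -(e+2)+(e-2)(e+2)&=(e+2)(e-3)<0\quad &&\text{for }\theta(Z).
 \end{aligned}
\]
Since $\theta(Z)\ge0$ and $c(q)+c(b)=\optlp$, it follows that
\[
 (e+2)\,\ALG(2c)+2(e-2)\,\ALG(c+\theta)\;\le\;(5e-2)\,\optlp .
\]
The two multipliers are positive and sum to $3e-2$, so the better candidate costs at most
$\rhoMP\cdot\optlp$. By Lemmas~\ref{lem:decomp}, \ref{lem:completion}
and~\ref{lem:derand}, both candidates are computed in deterministic polynomial time.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:mp}]
Theorem~\ref{thm:mp} gives the first bound. Lemma~\ref{lem:doubling} gives
$\OPT\le2\,\optlp-(1-\frac2e)c(q)$, and $c(q)\ge\Delta$ by the triangle inequality.\qed
\end{proof}

\appendix
\renewcommand{\theHsection}{appendix.\Alph{section}}

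\section{\texorpdfstring{Building a solution: proof of Lemma~\ref{lem:completion}}{Building a solution}}
\label{app:completion}

The arguments in both appendices are standard and also appear in~\cite{AR}.

\begin{proof}[of Lemma~\ref{lem:completion}]
Add a cheapest $\odd(K)$-join to $K$, keeping parallel edges. Each component of the
resulting multigraph is Eulerian and contains a trunk vertex, so its Euler tour can be
spliced into a trunk. We obtain $s_i$--$t_i$ walks that cover $V$ and cost
$c(Q)+c(K)+m(K)$ in total. In the interiors of these walks, keep one visit to each vertex
of $N$ overall and skip all other visits. By the triangle inequality, the cost does not
rise. The walks are now paths whose interiors partition $N$. They solve Multi-Path TSP, and
for Ordered TSP their concatenation is the required Hamiltonian cycle.\qed
\end{proof}

\section{\texorpdfstring{Forests and the choice of trunks: proofs of Lemmas~\ref{lem:kruskal} and~\ref{lem:derand}}{Forests and the choice of trunks}}
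\label{app:forests}

\begin{proof}[of Lemma~\ref{lem:kruskal}]
Contract $A$ and let Kruskal's algorithm compute a minimum spanning tree $F$. Once it has
scanned the edges of weight at most $\tau$, its components are the one that contains $A$
and the sets $U\in\Uc_w(\tau)$ that are disjoint from $A$. The number of these sets is thus
the number of edges still to be chosen, which is $|\{a\in F:w_a>\tau\}|$. Its integral over
$\tau$ is $w(F)=f_w(A)$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:derand}]
By Lemma~\ref{lem:kruskal} and independence, the expectation of $c(Q)+f_w(Q)$ is
\[
 \sum_i\E[c(Q_i)]+\int_0^\infty\sum_{U\in\Uc_w(\tau)}\ \prod_i\Prob[Q_i\text{ misses }U]\,d\tau .
\]
The family $\Uc_w(\tau)$ has at most $|V|$ members, changes only at edge weights, and is
empty from the largest weight on. So the expression can be evaluated in polynomial time
from the lists of Lemma~\ref{lem:decomp}. The same holds after some of the trunks have been
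fixed. For $i=1,\dots,k$ in turn, fix $Q_i$ to a value that minimizes the conditional
expectation. No step increases it, so the final outcome satisfies
$c(\hat Q)+f_w(\hat Q)\le c(q)+\E[f_w(Q)]$. Take $K$ to be a $V(\hat Q)$-rooted forest of
least weight under $w$.\qed
\end{proof}

\end{document}
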